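\documentclass[11pt,reqno]{amsart}
\usepackage[left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\s}{\mathbb S}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\Gb}{\overline{\Gamma}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

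\title[A Tits alternative in the presence of a rotation]{A Tits alternative for groups of diffeomorphisms containing an irrational rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group of $C^1$ diffeomorphisms of $\T^d$ containing a minimal translation is virtually solvable or contains a non-abelian free group, and we describe the action in the first case. For these groups, this establishes in every dimension the extension of Margulis' theorem conjectured by Ghys. We also prove Ghys' conjecture for groups of $C^1$ diffeomorphisms of $\s^2$ containing an irrational rotation.
\end{abstract}

\maketitle

\section{Introduction}

We consider groups of diffeomorphisms one of whose elements is an irrational rotation. Nothing is assumed about the other elements, and the groups need not be finitely generated. Let $\T^d=\R^d/\Z^d$. For a closed manifold $M$ and a group $\Gamma\subset\Homeo(M)$, we write $\Gb$ for the closure of $\Gamma$ in $\Homeo(M)$ in the uniform topology. It is again a group. The free group of rank two is denoted by $\F_2$.

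\subsection{The alternative on the torus}
Our main result is the following.

\begin{theorem}\label{ThmMain}
Let $d\ge1$ and suppose that $\Gamma\subset\Diff^1(\T^d)$ contains a minimal translation. Then one of the following holds:
\begin{enumerate}
\item $\Gamma$ contains a subgroup isomorphic to $\F_2$;
\item $\Gamma$ is virtually solvable and preserves the Lebesgue measure.
\end{enumerate}
\end{theorem}

The powers of a minimal translation are dense in the group of translations. This is all that we use, and we obtain the following more precise statement.

\begin{theorem}\label{ThmStructure}
Suppose that $\Gamma\subset\Diff^1(\T^d)$ is such that:
\begin{enumerate}
\item $\Gb$ contains all the translations;
\item $\Gamma$ does not contain $\F_2$.
\end{enumerate}
Then, after a change of coordinates in $\GL_d(\Z)$, there is a splitting $\T^d=\T^{d_1}\times\dots\times\T^{d_m}$ in which every $g=(g_1,\dots,g_m)\in\Gamma$ has the form
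\begin{equation}\label{EqTriangular}
g_j(x_1,\dots,x_m)=\sum_{i\le j}A_{ji}x_i+p_j(x_1,\dots,x_{j-1})\mod\Z^{d_j}.
\end{equation}
Here the $A_{ji}$ are integer matrices, and the $p_j$ are periodic $C^1$ maps with values in $\R^{d_j}$, with $p_1$ constant. Moreover, $\Gamma$ is virtually solvable and preserves the Lebesgue measure.
\end{theorem}

\begin{remark}
For $d\geq2$, it is not enough to have a translation whose orbit closures have codimension one. Thompson's group $F$ acts faithfully and smoothly on the circle \cite{GS}. It is not virtually solvable and does not contain $\F_2$ \cite{BS}. Let it act on the last coordinate of $\T^d$, and add a minimal translation of the other coordinates. The resulting group is $F\times\Z$.
\end{remark}

\subsection{Groups containing a linear automorphism}
An irreducible linear part leaves no room for the splitting \eqref{EqTriangular}.

\begin{corollary}\label{CorIrreducible}
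Suppose that $\Gamma\subset\Diff^1(\T^d)$ contains a translation of infinite order, and an affine map whose linear part has characteristic polynomial irreducible over $\Q$. Then $\Gamma$ contains $\F_2$ or is a virtually solvable group of affine maps.
\end{corollary}

Hurtado and Xue \cite{HX} proved rigidity theorems for actions of the groups $\Z\ltimes\Z^2$ on $\T^2$ with an Anosov element, whose affine models are generated by an automorphism and two translations. Corollary \ref{CorIrreducible} shows that adding any non-affine diffeomorphism to a faithful affine model creates a free subgroup. In dimension two, the translation can be replaced by a dynamical condition.

\begin{theorem}\label{ThmAperiodic}
Suppose that $\Gamma\subset\Diff^1(\T^2)$ contains:
\begin{enumerate}
\item a hyperbolic linear automorphism;
\item a diffeomorphism without periodic points.
\end{enumerate}
Then $\Gamma$ contains $\F_2$ or is a virtually solvable group of affine maps.
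\end{theorem}

\subsection{Free subgroups and invariant measures}
Tits \cite{T} proved that a subgroup of $\GL_n(\R)$ which does not contain $\F_2$ is virtually solvable. Thompson's group shows that this fails for diffeomorphisms. On the circle there is the following substitute.

\begin{theorem}[Margulis \cite{M}]\label{ThmMargulis}
If a subgroup of $\Homeo(\s^1)$ does not contain $\F_2$, then it has an invariant probability measure.
\end{theorem}

Ghys conjectured that the same is true for groups of diffeomorphisms of any compact manifold (see \cite{Fi}). We do not settle this conjecture in general. Theorem \ref{ThmMain} proves it, together with the full Tits alternative, for the groups containing a minimal translation. We also prove it in the following case.

\begin{theorem}\label{ThmSphere}
Suppose that $\Gamma\subset\Diff^1(\s^2)$ contains an irrational rotation. Then $\Gamma$ contains $\F_2$ or preserves a probability measure.
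\end{theorem}

Margulis' theorem has been extended to other spaces of dimension at most one, including Cantor sets of the line \cite{MM}, boundaries of trees \cite{GV} and regular curves \cite{SWY}. On surfaces, Franks and Handel \cite{FH} proved the Tits alternative for analytic area-preserving groups in genus zero that contain an element of infinite order and zero entropy with at least three periodic points. Hurtado and Xue \cite{HX} obtained the following result, which Bowden, Hensel and Webb \cite{BHW} extended to groups of homeomorphisms containing a pseudo-Anosov map.

\begin{theorem}[Hurtado--Xue]\label{ThmHX}
If $\Gamma\subset\Diff^1(\T^2)$ contains an Anosov diffeomorphism $f$ and does not contain $\F_2$, then a subgroup of index at most two preserves the stable or the unstable foliation of $f$.
\end{theorem}

Theorem \ref{ThmMain} differs from these results in that it holds in all dimensions, in class $C^1$, and with no hyperbolicity or invariant volume assumed. Its proof starts from the key idea of \cite{HX}: to play ping-pong with curves, which are stretched across one another by two transverse saddles. Our groups are not given with any saddle. We find saddles only in $\Gb$, and only on a two-dimensional factor. We therefore need a version of the argument that tolerates $C^0$ errors and arbitrary behavior along the fibers.

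\begin{theorem}\label{ThmPingPong}
Let $\pi:M\to\Sigma$ be a surjective submersion from a closed manifold onto a surface. Fix $p\in\Sigma$ and a chart centered at $p$. Let $\Gamma\subset\Homeo(M)$, and suppose that for every $D\in\SL_2(\R)$ there are $g\in\Gb$ and $f\in\Diff^1(\Sigma)$ such that
\[
\pi\circ g=f\circ\pi,\qquad f(p)=p,\qquad D_pf=D.
\]
Then $\Gamma$ contains $\F_2$.
\end{theorem}

Some other ideas that we use have earlier sources. Extracting vector fields from the closure of a group goes back to Nakai \cite{N} and Rebelo \cite{R}. Closed groups containing a transitive group of rotations were studied in \cite{GM,KT}. Generating Fourier modes by Lie brackets is a standard method in control theory \cite{AS}.

Here is the plan of the article. Section \ref{SPingPong} proves Theorem \ref{ThmPingPong}. Section \ref{SOutline} outlines the proof of Theorem \ref{ThmStructure}, and Section \ref{STangent} attaches a directed graph to $\Gamma$. The proof then has two cases: the graph has a cycle (Section \ref{SCycle}), or it has none (Section \ref{SNoCycle}). Corollary \ref{CorIrreducible} and Theorem \ref{ThmAperiodic} are proved in Section \ref{SLinear}, and Theorem \ref{ThmSphere} in Section \ref{SSphere}.

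\section{Ping-Pong: Proof of Theorem \ref{ThmPingPong}}\label{SPingPong}

\subsection{Outline of the proof}
In \cite{HX}, the inclination lemma shows that a reduced word sends a small disk to a set containing a disk $C^1$ close to an invariant manifold of its last letter. We replace these disks by paths whose projections cross a thin rectangle lengthwise, as in the construction of a topological horseshoe. The intermediate value theorem then replaces the inclination lemma, and all the conditions involved are open in the uniform topology.

\subsection{Preparations}
Let $a=\mathrm{diag}(40,1/40)$, let $b$ be the conjugate of $a$ by the rotation of angle $45^\circ$, and let $S=\{a,a^{-1},b,b^{-1}\}$. For $s\in S$, let $u_s$ be a unit eigenvector of $s$ with eigenvalue $40$. These four vectors have directions $0^\circ$, $90^\circ$, $45^\circ$ and $135^\circ$. The orthonormal coordinates
\[
\xi_s(z)=\langle z,u_s\rangle,\qquad \eta_s(z)=\langle z,u_{s^{-1}}\rangle
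\]
satisfy $\xi_s(sz)=40\,\xi_s(z)$ and $\eta_s(sz)=\eta_s(z)/40$. Let $B$ be the closed disk of radius $2$ centered at the origin, and let
\[
Q_s=\{|\xi_s|\le1,\ |\eta_s|\le1/10\}\subset B.
\]

Apply the hypothesis of Theorem \ref{ThmPingPong} to $D=a$ and $D=b$ to obtain $g_a,g_b\in\Gb$, and let $g_{a^{-1}},g_{b^{-1}}$ be their inverses. Dilating the chart does not change derivatives at $p$. After a large dilation, the chart contains the disk of radius $100$, and for every $s\in S$,
\begin{equation}\label{EqClose}
|\pi(g_sx)-s\,\pi(x)|<1/20\qquad\text{for all }x\in\pi^{-1}(B).
\end{equation}
The set $\pi^{-1}(B)$ is compact and inversion is continuous in $\Homeo(M)$. So \eqref{EqClose} is an open condition on the pair $(g_a,g_b)$, and we may assume that $g_a,g_b\in\Gamma$. From now on we use only \eqref{EqClose}.

\begin{definition}
Let $\gamma$ be a path in $M$ and let $s\in S$.
\begin{enumerate}
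\item $\gamma$ is an \emph{$s$-crossing} if $\pi\circ\gamma$ stays in $Q_s$ and joins the two sides $\xi_s=\pm1$.
\item $\gamma$ is \emph{$s$-admissible} if $\pi\circ\gamma$ stays in $B$, and $\xi_s\circ\pi\circ\gamma$ takes a value $\ge1/3$ and a value $\le-1/3$.
\end{enumerate}
\end{definition}

\subsection{The Ping-Pong argument}

\begin{claim}\label{ClCross}
Let $s,t\in S$.
\begin{enumerate}
\item If $\gamma$ is $t$-admissible, then $g_t\gamma$ has a subpath which is a $t$-crossing.
\item If $t\neq s^{-1}$, then every $s$-crossing is $t$-admissible.
\end{enumerate}
\end{claim}

\begin{proof}
By \eqref{EqClose}, along $\pi\circ g_t\gamma$ we have $|\eta_t|\le2/40+1/20=1/10$. Along the same path, $\xi_t$ takes a value at least $40/3-1/20>1$, and likewise a value less than $-1$. This gives (1).

The endpoints of an $s$-crossing project within $1/10$ of $u_s$ and $-u_s$. If $t\ne s^{-1}$, then $|\langle u_s,u_t\rangle|\ge1/\sqrt2$. Since $1/\sqrt2-1/10>1/3$, this gives (2).
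\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPingPong}]
Let $u$ be a unit vector of direction $22.5^\circ$, and let $I$ be the segment from $-u$ to $u$. For every $t\in S$, both $|\langle u,u_t\rangle|$ and the distance from $u_t$ to the line $\R u$ are at least $\sin22.5^\circ>1/3$. A proper submersion is a fiber bundle, so $I$ lifts to a path $\gamma_0$ in $M$. This path is $t$-admissible for every $t$.

Let $t_n\cdots t_1$ be a nonempty reduced word and put $w=g_{t_n}\cdots g_{t_1}$. By Claim \ref{ClCross} and induction on $n$, the path $w\gamma_0$ contains a $t_n$-crossing. An endpoint of this crossing projects within $1/10$ of $u_{t_n}$, hence outside $I$. Therefore $w$ is not the identity, and $g_a,g_b$ generate $\F_2$.
\end{proof}

For a one-dimensional factor, the classical argument suffices.

\begin{proposition}\label{PropCircle}
Let $\pi:M\to\R/\Z$ be a continuous surjection and let $\Gamma\subset\Homeo(M)$. Suppose that $\Gb$ contains a lift of the rotation by $1/4$, and a lift of the time-one map of $\dot\theta=\sin2\pi\theta$. Then $\Gamma$ contains $\F_2$.
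\end{proposition}

\begin{proof}
Let $J_a,J_{a^{-1}},J_b,J_{b^{-1}}$ be the open arcs of radius $1/10$ centered at $1/2,0,3/4,1/4$. They are pairwise disjoint. Let $g_a$ be a high power of the lifted time-one map, and let $g_b$ be its conjugate by the lifted rotation. Then, for every $s\in S$, the map $g_s$ sends the compact set $M\setminus\pi^{-1}(J_{s^{-1}})$ into the open set $\pi^{-1}(J_s)$. This is an open condition, so we may take $g_a,g_b$ in $\Gamma$. A point of $\pi^{-1}(1/8)$ lies over none of the arcs, and every nonempty reduced word sends it over one of them.
\end{proof}

\section{The alternative on $\T^d$: Proof outline}\label{SOutline}

Throughout Sections \ref{SOutline}--\ref{SNoCycle}, $\Gamma$ is a subgroup of $\Diff^1(\T^d)$ whose closure contains the translations. Theorem \ref{ThmMain} follows at once from Theorem \ref{ThmStructure}, which is proved in four steps.

\textbf{Step 1}: We introduce the space $\g$ of continuous vector fields tangent to $\Gb$. It is closed and invariant under translations, so it contains the Fourier modes of its elements. These modes are smooth even though $\Gamma$ is only $C^1$. Their flows lie in $\Gb$ and their brackets lie in $\g$.

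\textbf{Step 2}: We draw an arrow $k\to l$ when a mode of frequency $k$ moves the coordinate $l\cdot x$. Taking brackets shortens any cycle of this graph to one of length one or two.

\textbf{Step 3}: A cycle of length one gives north--south dynamics on a circle factor. A cycle of length two gives a pair of transverse shears on a factor $\T^2$. In both cases Section \ref{SPingPong} produces a free subgroup.

\textbf{Step 4}: If there is no cycle, the graph determines a flag of subtori. The invariance of $\g$ under $\Gamma$ then forces the form \eqref{EqTriangular}.

\section{Tangent vector fields and their Fourier modes}\label{STangent}

\subsection{The tangent space}
We use the flat distance on $\T^d$ and identify vector fields with maps $\T^d\to\R^d$.

\begin{definition}
Let $\g$ be the set of continuous vector fields $X$ such that
\[
\delta_X(t):=\inf_{g\in\Gb}\ \sup_{x\in\T^d}\ \mathrm{dist}\big(g(x),\,x+tX(x)\big)=o(t)\qquad\text{as }t\to0^+.
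\]
\end{definition}

Equivalently, there are $g_t\in\Gb$ with $g_t(x)=x+tX(x)+o(t)$, uniformly in $x$.

\begin{proposition}\label{PropTangent}
The set $\g$ has the following properties.
\begin{enumerate}
\item It is a vector space, it is closed in the uniform norm, and it contains the constant fields.
\item If $h\in\Gb$ is a $C^1$ diffeomorphism, then $h_*\g\subset\g$.
\item If $X\in\g$ is smooth, then its flow lies in $\Gb$.
\item If $X,Y\in\g$ are smooth, then $[X,Y]\in\g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g_t$ and $g'_t$ be families associated with $X,Y\in\g$. Since $X$ is uniformly continuous,
\[
g_tg'_t(x)=x+t(X+Y)(x)+o(t),\qquad g_t^{-1}(x)=x-tX(x)+o(t).
\]
Positive multiples are obtained by rescaling $t$, so $\g$ is a vector space. It is closed because $|\delta_X(t)-\delta_Y(t)|\le t\|X-Y\|_\infty$ for all continuous fields $X,Y$. The translations give the constant fields. This proves (1).

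For (2), the uniform continuity of $Dh$ gives $hg_th^{-1}(x)=x+t\,(h_*X)(x)+o(t)$.

For (3), let $\varphi^t$ be the flow of $X$. The uniform distance $\epsilon(t)$ between $g_t$ and $\varphi^t$ is $o(t)$. The map $\varphi^t$ is $e^{Ct}$-Lipschitz for some constant $C$. By a telescoping sum, the distance between $(g_{t/n})^n$ and $\varphi^t$ is at most $ne^{Ct}\epsilon(t/n)$, which tends to zero as $n\to\infty$. So $\varphi^t\in\Gb$ for $t>0$, and hence for all $t$.

Finally, $[X,Y]$ is the uniform limit of $(\varphi^{-t}_*Y-Y)/t$ as $t\to0$. Thus (4) follows from (1)--(3).
\end{proof}

\subsection{The graph of frequencies}
For $k\in\Z^d$ write $e_k(x)=e^{2\pi i\,k\cdot x}$, and extend the dot product bilinearly to $\C^d$. Let $\g_\C=\g+i\g$ and
\[
V_k=\{v\in\C^d\ |\ v\,e_k\in\g_\C\}.
\]
This is a complex subspace of $\C^d$. If $v\in V_k$, then the real and imaginary parts of $ve_k$ are smooth elements of $\g$.

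\begin{lemma}\label{LmModes}
Let $k,l\in\Z^d$.
\begin{enumerate}
\item For every $X\in\g$, the Fourier coefficient $\widehat X(k)$ belongs to $V_k$.
\item If $v\in V_k$ and $w\in V_l$, then $(l\cdot v)w-(k\cdot w)v\in V_{k+l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{PropTangent}, the space $\g_\C$ is closed and invariant under translations. The field
\[
\widehat X(k)e_k=\int_{\T^d}X(\,\cdot+y)\,e_k(-y)\,dy
\]
is a uniform limit of Riemann sums, so it lies in $\g_\C$. Item (2) follows from Proposition \ref{PropTangent}(4) and the formula
\[
[ve_k,we_l]=2\pi i\big((l\cdot v)w-(k\cdot w)v\big)e_{k+l}.\qedhere
\]
\end{proof}

\begin{definition}
For $k,l\in\Z^d\setminus\{0\}$, we write $k\to l$ if $l\cdot v\ne0$ for some $v\in V_k$. A \emph{cycle of length} $n\ge1$ is a sequence $k_1\to k_2\to\dots\to k_n\to k_1$. The $k_j$ need not be distinct.
\end{definition}

\begin{proposition}\label{PropShort}
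If there is a cycle, then there is a cycle of length one or two.
\end{proposition}

\begin{proof}
Take a cycle $k_1\to\dots\to k_n\to k_1$ of minimal length, and suppose that $n\ge3$. Choose $v_j\in V_{k_j}$ with $k_{j+1}\cdot v_j\neq0$, where $k_{n+1}=k_1$. By minimality we have neither $k_2\to k_1$ nor $k_n\to k_2$. Hence
\[
k_1\cdot v_2=0,\qquad k_2\cdot v_n=0.
\]
Put $k'=k_1+k_2$. Then $k'\cdot v_n=k_1\cdot v_n\neq0$, so $k'\neq0$ and $k_n\to k'$. Lemma \ref{LmModes}(2), applied to $v_1$ and $v_2$, gives $(k_2\cdot v_1)v_2\in V_{k'}$. Thus $v_2\in V_{k'}$, and $k'\to k_3$. We obtain the cycle $k'\to k_3\to\dots\to k_n\to k'$ of length $n-1$, a contradiction.
\end{proof}

\section{Case of a graph with a cycle}\label{SCycle}

\begin{proposition}\label{PropCycle}
If there is a cycle, then $\Gamma$ contains $\F_2$.
\end{proposition}

\begin{proof}
Suppose first that $k\to k$ for some $k$. Choose $v\in V_k$ with $k\cdot v=-i$. The field $X=\operatorname{Re}(ve_k)\in\g$ satisfies
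\[
k\cdot X(x)=\sin(2\pi\,k\cdot x).
\]
By Proposition \ref{PropTangent}(3), its flow lies in $\Gb$. Under the surjection $\pi(x)=k\cdot x$ onto $\R/\Z$, this flow covers the flow of $\dot\theta=\sin2\pi\theta$. The translations cover all the rotations, so Proposition \ref{PropCircle} applies.

Suppose now that there is no cycle of length one. By Proposition \ref{PropShort} there is a cycle $k\to l\to k$. Choose $v\in V_k$ and $w\in V_l$ with $l\cdot v=k\cdot w=-i$. Since there is no cycle of length one, $k\cdot v=l\cdot w=0$. In particular $k$ and $l$ are linearly independent, and
\[
\pi:\T^d\to\T^2,\qquad\pi(x)=(k\cdot x,\ l\cdot x),
\]
is a surjective submersion. The flows of $\operatorname{Re}(ve_k)$ and $\operatorname{Re}(we_l)$ lie in $\Gb$, and they cover the shears
\[
(\theta_1,\theta_2)\mapsto(\theta_1,\ \theta_2+t\sin2\pi\theta_1),\qquad
(\theta_1,\theta_2)\mapsto(\theta_1+t\sin2\pi\theta_2,\ \theta_2).
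\]
These maps fix the origin, where their derivatives are
\[
\begin{pmatrix}1&0\\2\pi t&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&2\pi t\\0&1\end{pmatrix}.
\]
As $t$ varies, these matrices generate $\SL_2(\R)$. We conclude by Theorem \ref{ThmPingPong}.
\end{proof}

\section{Case of a graph without cycles}\label{SNoCycle}

In this section we assume that there is no cycle.

\subsection{A flag of subtori}
Define $L_0=\{0\}$ and
\[
L_{j+1}=\{l\in\Z^d\ |\ l\cdot v=0\text{ for all }k\in\Z^d\setminus L_j\text{ and all }v\in V_k\}.
\]
Each $L_j$ is a subgroup of $\Z^d$ with torsion-free quotient, and $L_j\subset L_{j+1}$ by induction. Let
\[
H_j=\{x\in\T^d\ |\ l\cdot x=0\bmod1\text{ for all }l\in L_j\}.
\]
These sets form a decreasing sequence of subtori, starting at $H_0=\T^d$. A continuous function is invariant under the translations by $H_j$ if and only if its Fourier coefficients vanish outside $L_j$. By Lemma \ref{LmModes}(1) and the definition of $V_k$, we therefore have, for $l\in\Z^d$,
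\begin{equation}\label{EqFlag}
l\in L_{j+1}\iff l\cdot X\text{ is $H_j$-invariant for every }X\in\g.
\end{equation}

\begin{lemma}\label{LmFlag}
We have $L_m=\Z^d$ for some $m\le d$.
\end{lemma}

\begin{proof}
The rank increases at each strict inclusion, so it suffices to rule out $L_{j+1}=L_j\ne\Z^d$. If this holds, then for every $l\notin L_j$ there is $k\notin L_j$ with $k\to l$. This produces an infinite sequence
\[
\cdots\to k_3\to k_2\to k_1.
\]
The real vector spaces $E_n=\mathrm{span}\{k_r\ |\ r\ge n\}$ decrease, so $E_n=E_{n+1}$ for some $n$. Choose $v\in V_{k_{n+1}}$ with $k_n\cdot v\ne0$. Since $k_n\in E_{n+1}$, there is $r\ge n+1$ with $k_r\cdot v\neq0$. The arrow $k_{n+1}\to k_r$ closes up the chain from $k_r$ to $k_{n+1}$. This gives a cycle, of length one if $r=n+1$, which is a contradiction.
\end{proof}

\subsection{The triangular form}
For $g\in\Gamma$, write a lift of $g$ as $x\mapsto Ax+p(x)$, where $A\in\GL_d(\Z)$ is the linear part and $p$ is periodic.

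\begin{proposition}\label{PropTriangular}
For all $j\ge0$, $g\in\Gamma$ and $l\in L_{j+1}$, the function $l\cdot p$ is $H_j$-invariant and $A^tl\in L_{j+1}$.
\end{proposition}

\begin{proof}
We argue by induction on $j$. First note that $g$ maps cosets of $H_j$ into cosets of $H_j$. This is clear for $j=0$. For $j\geq1$, take $l'\in L_j$ and $h\in H_j\subset H_{j-1}$. The statement for $j-1$ gives
\[
l'\cdot g(x+h)-l'\cdot g(x)=(A^tl')\cdot h=0\mod1,
\]
as required.

Now let $l\in L_{j+1}$ and $u=l\cdot p$. For $X\in\g$ we have $g_*X\in\g$, so $l\cdot g_*X$ is $H_j$-invariant by \eqref{EqFlag}. By the previous paragraph, its composition with $g$ is also $H_j$-invariant. This composition is the function
\begin{equation}\label{EqInvariant}
x\longmapsto l\cdot D_xg\,X(x)=(A^tl)\cdot X(x)+\nabla u(x)\cdot X(x).
\end{equation}

Taking $X$ constant in \eqref{EqInvariant} shows that $\nabla u$ is $H_j$-invariant. So for $h\in H_j$ the function $u(\,\cdot+h)-u$ is constant. Its integral is zero, hence $u$ is $H_j$-invariant.

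It follows that $\nabla u(x)$ lies in the real span of $L_j\subset L_{j+1}$ at every point $x$. For $X\in\g$ and $h\in H_j$, we deduce from \eqref{EqFlag} that
\[
\nabla u(x+h)\cdot X(x+h)=\nabla u(x)\cdot X(x+h)=\nabla u(x)\cdot X(x).
\]
Thus the last term in \eqref{EqInvariant} is $H_j$-invariant, and therefore so is $(A^tl)\cdot X$. This holds for every $X\in\g$, so $A^tl\in L_{j+1}$ by \eqref{EqFlag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStructure}]
By Proposition \ref{PropCycle} there is no cycle. Let $m$ be the smallest integer given by Lemma \ref{LmFlag}. Each $L_j$ is a direct summand of $L_{j+1}$, so there is a basis $l_1,\dots,l_d$ of $\Z^d$ whose initial segments include a basis of each $L_j$. Use the functions $l_r\cdot x$ as coordinates, grouped into blocks $x_1,\dots,x_m$ so that $H_j=\{x_1=\dots=x_j=0\}$. In these coordinates, Proposition \ref{PropTriangular} is exactly \eqref{EqTriangular}.

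The derivative of $g\in\Gamma$ is block triangular with diagonal blocks $A_{jj}$. Its determinant is $\det A=\pm1$, so $g$ preserves the Lebesgue measure.

Let $N_0$ be the kernel of the linear part $\Gamma\to\GL_d(\Z)$, and let $N_j\subset N_0$ consist of the elements that do not change $x_1,\dots,x_j$. On $N_{j-1}$, the map $g\mapsto p_j\bmod\Z^{d_j}$ is a homomorphism to an abelian group, with kernel $N_j$. Since $N_m$ is trivial, $N_0$ is solvable. The linear group $\Gamma/N_0$ does not contain $\F_2$, since a free subgroup would lift to $\Gamma$. By Tits' theorem it is virtually solvable. Hence so is $\Gamma$.
\end{proof}

\section{Proofs of Corollary \ref{CorIrreducible} and Theorem \ref{ThmAperiodic}}\label{SLinear}

Suppose that $\Gamma\subset\Diff^1(\T^d)$ contains an affine map whose linear part $A$ has irreducible characteristic polynomial. The translations in $\Gb$ form a closed $A$-invariant subgroup $K$ of $\T^d$. The matrix $A$ preserves no proper nontrivial subtorus, so $K$ is finite or $K=\T^d$.

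\begin{lemma}\label{LmAffine}
In this situation, if $K$ is infinite and $\Gamma$ does not contain $\F_2$, then $\Gamma$ is a virtually solvable group of affine maps.
\end{lemma}

\begin{proof}
We have $K=\T^d$, so Theorem \ref{ThmStructure} applies. Irreducibility forces $m=1$ in \eqref{EqTriangular}, and then every element is affine.
\end{proof}

Corollary \ref{CorIrreducible} follows immediately. For Theorem \ref{ThmAperiodic} we need a uniform version of a theorem of Kwapisz \cite{K} on almost periodic rotation numbers. We include a proof.

\begin{lemma}\label{LmRotation}
Let $e\in\R^2$ have irrational slope. Let $f(x)=x+\tau(x)e$ be a homeomorphism of $\T^2$, with $\tau$ continuous and positive, and put $\tau_n=\sum_{r=0}^{n-1}\tau\circ f^r$. Then $\tau_n/n$ converges uniformly to a constant $\rho>0$.
\end{lemma}

\begin{proof}
For $L\ge0$, define $N(x,L)$ by setting $N(x,\tau_n(x))=n$ and interpolating affinely in $L$. This function is continuous. It differs by less than $1$ from the number of points of the orbit of $x$ in the segment $(x,x+Le]$.

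The map $f$ is increasing on each line of direction $e$, so any two orbits on such a line interlace. Their numbers of points in a given segment thus differ by at most $1$. Consequently
\[
|N(x,L+L')-N(x,L)-N(x+Le,L')|\le4.
\]
By induction, $N(x,nL)$ differs by at most $4n$ from $\sum_{r=0}^{n-1}N(x+rLe,L)$.

For all but countably many $L$, the translation by $Le$ is uniquely ergodic. For such an $L$ and all large $T$, the ratio $N(x,T)/T$ is therefore within $5/L$ of the constant $\frac1L\int N(y,L)\,dy$, uniformly in $x$. As $L$ can be arbitrarily large, $N(x,T)/T$ converges uniformly to a constant $c$, and $1/\max\tau\le c\le1/\min\tau$. Taking $T=\tau_n(x)$ proves the lemma with $\rho=1/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAperiodic}]
Assume that $\Gamma$ does not contain $\F_2$. Let $A$ be the automorphism and $g$ the element without periodic points. The characteristic polynomial of $A$ is irreducible, so by Lemma \ref{LmAffine} it suffices to prove that $K$ is infinite. Suppose that $K$ has finite order $q$.

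Replace $g$ by $g^2$, and $A$ by $A^2$ or $A^{-2}$. By Theorem \ref{ThmHX}, we may then assume that
\[
Ae=\lambda e,\qquad Ae'=\lambda^{-1}e',\qquad\lambda>1,
\]
and that $g$ preserves the foliation by lines of direction $e$. The linear part of $g$ has $e$ as an eigenvector. Since $e$ has irrational slope, this linear part is $\pm\mathrm{id}$ or has irrational eigenvalues. The Lefschetz number of $g$ vanishes, so the linear part is the identity. Hence $g$ has a lift
\[
x\mapsto x+\tau(x)e+\sigma(x)e'
\]
with $\tau$ and $\sigma$ continuous and periodic. The function $\sigma$ is constant along the leaves, which are dense, so it is constant. Then
\[
A^{-n}gA^n(x)=x+A^{-n}(\sigma e')+\lambda^{-n}\tau(A^nx)e.
\]

The last term tends to zero uniformly. So every accumulation point of $A^{-n}(\sigma e')$ in $\T^2$ belongs to $K$, and $A^{-n}(q\sigma e')\to0$ in $\T^2$. This means that $q\sigma e'$ lies on the unstable manifold of $0$, that is, $q\sigma e'\in\R e+\Z^2$. Therefore $f=g^q$ has the form $f(x)=x+\tau'(x)e$ with $\tau'$ continuous.

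The function $\tau'$ never vanishes, because $f$ has no fixed point. Changing the sign of $e$ if necessary, we may apply Lemma \ref{LmRotation}. For every $t>0$, it shows that the maps
\[
A^{-n}f^{\lfloor t\lambda^n\rfloor}A^n\in\Gamma
\]
converge uniformly to the translation by $t\rho e$. Thus $K$ is infinite, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{ThmSphere}}\label{SSphere}

Assume that $\Gamma\subset\Diff^1(\s^2)$ contains an irrational rotation and does not contain $\F_2$. The whole circle group $\{R_t\}$ of rotations about the same axis lies in $\Gb$. Let $X$ be its generator, and let $G\subset\Gb$ be the group of $C^1$ diffeomorphisms generated by $\Gamma$ and the $R_t$. The set
\[
Z=\{x\in\s^2\ |\ \text{the vectors }(g_*X)(x),\ g\in G,\text{ do not span }T_x\s^2\}
\]
is closed and $G$-invariant. We distinguish three cases.

\subsection{Case $Z=\s^2$}
For $g\in G$, the field $g_*X$ is everywhere collinear with $X$. It vanishes exactly at the images of the two poles, with index one. If one of these zeros were not a pole, then near it $g_*X$ would be a scalar multiple of the nonvanishing field $X$, and its index would be zero. So $G$ preserves the pair of poles, which carries an invariant probability measure.

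\subsection{Case $\emptyset\ne Z\ne\s^2$}
The boundary $Y$ of $Z$ is nonempty, closed, nowhere dense and $G$-invariant. It is invariant under the $R_t$, so each of its components is a pole or a circle of latitude. If some component is a pole, then $G$ has a finite orbit.

Otherwise, consider the northernmost and southernmost circles in $Y$, which may coincide. They are exactly the components that have all the other components on one side. Hence a subgroup of $\Gamma$ of index at most two preserves one of them. By Theorem \ref{ThmMargulis}, this subgroup preserves a probability measure on that circle. Averaging over the cosets gives a $\Gamma$-invariant probability measure.

\subsection{Case $Z=\emptyset$}
Given $x\in\s^2$, choose $g_1,g_2\in G$ such that $(g_1)_*X$ and $(g_2)_*X$ are independent at $x$, and put
\[
h_{t_1,t_2}=g_1R_{t_1}g_1^{-1}\,g_2R_{t_2}g_2^{-1}\in G.
\]
The map $(t_1,t_2)\mapsto h_{t_1,t_2}(x)$ is a $C^1$ local diffeomorphism at the origin. So the orbits of $G$ are open, and $G$ is transitive.

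Let $p$ be a pole. In an orthonormal basis of $T_p\s^2$, the group
\[
H=\{D_pg\ |\ g\in G,\ g(p)=p\}\subset\GL_2(\R)
\]
contains $\SO(2)$. Suppose that some $D\in H$ is not a similarity. Then $\SO(2)$ and $D\,\SO(2)D^{-1}$ are distinct circle subgroups of $\SL_2(\R)$. Their Lie algebras generate $\mathfrak{sl}_2(\R)$, because its two-dimensional subalgebras contain no elliptic element. So $H\supset\SL_2(\R)$. Theorem \ref{ThmPingPong}, applied with $\pi=\mathrm{id}$, then gives a copy of $\F_2$ in $\Gamma$, contrary to our assumption.

Thus $H$ consists of similarities. By transitivity, the round conformal structure on $T_p\s^2$ extends to a $G$-invariant conformal structure on $\s^2$. This structure is continuous, since $D_xh_{t_1,t_2}$ depends continuously on $(t_1,t_2)$. In particular it has bounded dilatation. By the measurable Riemann mapping theorem \cite{A}, a quasiconformal homeomorphism carries it to the standard structure, and so conjugates $G$ into the group of conformal and anticonformal M\"obius maps.

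Hence $\Gamma$ is a linear group, and it is virtually solvable by Tits' theorem. It is therefore amenable and preserves a probability measure. This finishes the proof of Theorem \ref{ThmSphere}.\qed

\end{document}
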